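\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\ZFk}{\mathsf{ZFC}_\kappa}
\newcommand{\nn}{\mathbf N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathfrak V}
\newcommand{\md}{{\bigcirc}}
\newcommand{\tm}{\mathrm{tm}}
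\newcommand{\el}{\mathrm{el}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\wt}{\widetilde}

\begin{document}
\parskip=2mm

\begin{center}
{\bf\Large A complete set of axioms for the simplicial model\\[1mm] of type theory}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The simplicial model of type theory is the C-system defined by the universal Kan fibrations. It satisfies univalence, the existence of pushouts, excluded middle, choice, the existence of set covers and Whitehead's principle. We prove that this list is complete relative to set theory. A closed type is provably nonempty from these axioms if and only if ZFC with a sequence of inaccessible cardinals proves that the Kan complex interpreting it is nonempty.

We also show that, under these axioms, every sentence of type theory is equivalent to a first-order sentence about sets. The proof recovers a well-pointed model of the axioms, together with its interpretation of all closed types, from its sets.
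\end{abstract}

\section{Introduction}

In \cite{V} Voevodsky associated a C-system $CC(\cC,p)$ with a category $\cC$ and a universe $p$ in it. The example for which the construction was made is the universal Kan fibration. It gives the simplicial model \cite{KL}, which turns every proof in univalent type theory into a proof in ordinary homotopy theory.

This paper is about the opposite direction. Which axioms does type theory need in order to prove everything that ordinary mathematics proves about this model? Univalence and pushouts are not enough, since they hold in all Grothendieck $\infty$-toposes. Four further principles are known to hold for Kan complexes: excluded middle \cite{KL2}, choice for families indexed by a set, the existence of a surjection from a set onto every type, and Whitehead's principle. We call the resulting theory $\CL$ (Definition \ref{CL}). Our main result, Theorem \ref{main}, says that nothing is missing from it.

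\begin{quote}\em
For every closed type $A$, the theory $\CL$ proves that $A$ is nonempty if and only if ZFC with a sequence of inaccessible cardinals proves that the Kan complex interpreting $A$ is nonempty.
\end{quote}

The type $A$ may quantify over universes and need not be truncated. Thus every theorem of classical homotopy theory that can be stated in type theory has a proof in $\CL$, whether its original proof uses manifolds, spectra or higher categories. We also show that every sentence is equivalent in $\CL$ to a first-order sentence about sets. Any further axiom is therefore an axiom of set theory.

The analogue one level down is the comparison of Lawvere's axioms for the category of sets \cite{Law} with membership-based set theory, due to Cole, Mitchell and Osius \cite{Mit,Os}. It is also known that the sets of univalent type theory with choice form a model of ZFC \cite[\S10.5]{UF}. This lets one repeat classical homotopy theory for simplicial sets inside type theory, but it does not relate the results to the types themselves. The recent proofs of the internal language conjecture by Maruyama \cite{Ma} and Petrowitsch \cite{Pe} identify models of type theory with elementary $\infty$-toposes. They concern the class of all models, whereas we determine the theory of one. We know of no earlier completeness theorem for the simplicial model.

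The proof starts from a well-pointed term model $M$ of $\CL$. Its sets form a possibly nonstandard model of set theory, in which there is a simplicial model $N$. We have to show that $M$ and $N$ satisfy the same sentences.

In Section 3 we describe the $\infty$-category of closed types of $M$ by means of a modality on presheaves. The properties that we obtain are close to those in \cite{Ka,AP}, and the description is inspired by Bocquet's Rezk completion of a model \cite{Bo}.

In Sections 4 and 5 we identify this $\infty$-category with that of the Kan complexes in $N$. The usual definition of geometric realization involves infinitely many coherences and cannot be copied into type theory. We use instead the construction of Kan and Thurston \cite{KT,BDH}, which passes through groupoids. The mathematics of Section 4 is classical, and a type-theoretic treatment of it was suggested in \cite{BJR}.

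In Section 6 we compare the two interpretations of the syntax. The functoriality results of \cite{V} do not apply, since the equivalence preserves the operations only up to homotopy. We construct a third universe category with strict functors to both $M$ and $N$. It combines gluing \cite{Sh15,KHS} with the idea, taken from univalent parametricity \cite{TTS}, of relating types by the graphs of equivalences. Section 7 deduces the main theorem.

Our universes are not cumulative, and pushouts are given by their universal property, without judgmental computation rules. The metatheory is ZFC with arbitrarily large inaccessible cardinals. As in \cite{V}, we use Problem--Construction pairs when the particular solution is needed later. Composition is written in the usual order.

\section{Type theories, universe categories and sets}

Let $\ML$ be Martin-L\"of type theory in the following form. Every type has a level $i\ge0$. There are $\Pi$- and $\Sigma$-types with judgmental $\beta$- and $\eta$-rules, whose level is the maximum of the levels of their constituents. There are identity types with based path induction, and a type $\nn$ of level $0$ with induction. These two eliminators apply to families of every level and have judgmental computation rules. For each $i$ there is a type $u_i$ of level $i+1$ whose terms are in bijection, compatibly with substitution, with the types of level $i$.

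Finite types, binary sums and copies of a type at higher levels are definable. We suppress these copies from the notation. The C-systems with the operations of $\ML$ are the models of an essentially algebraic theory, and by the syntax of $\ML$ we mean the initial one.

\begin{definition}
A \emph{model} is a category $\cC$ with the following structure:
\begin{enumerate}
\item a final object $pt$;
\item universes $p_i:\wt U_i\to U_i$ for $i\ge 0$, that is, morphisms with chosen pull-backs $(\Gamma;A)$ along all $A:\Gamma\to U_i$;
\item the operations of $\ML$, natural in $\Gamma$ and satisfying the equations of $\ML$, where a type of level $i$ over $\Gamma$ is a morphism $\Gamma\to U_i$ and a term is a lift to $\wt U_i$.
\end{enumerate}
\end{definition}

The construction of \cite{V}, performed with all the $p_i$ at once, turns a model into a C-system with the operations of $\ML$. Hence a closed type $A$ has an interpretation $A^{\cC}:pt\to U_i$. We use the same symbol for the object $(pt;A^{\cC})$. A functor that preserves all the listed structure strictly also preserves interpretations.

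When the premises of a rule form a representable functor of $\Gamma$, it is enough to define the operation for the \emph{generic} premises over the representing object. Naturality then follows from the Yoneda lemma.

\begin{example}\label{simp}
Let $\ZFk$ be ZFC with constants $\kappa_0<\kappa_1<\dots$ and axioms saying that they are strongly inaccessible. In this theory take for $\cC$ the category of Kan complexes, and for $p_i$ Voevodsky's universal Kan fibration with fibres of size less than $\kappa_i$. The type formers are dependent products, composites, fibred path spaces, the discrete complex $\omega$ and the complexes $U_i$. For each of them one chooses a classifying map in the generic case, and for path induction one chooses a generic lift \cite{KL}. We call the result a \emph{simplicial model}.

A derivation of a closed type $A$ uses finitely many of these choices. We fix a derivation and write $\sigma_A$ for the sentence of $\ZFk$ saying that, for all such choices, the Kan complex interpreting $A$ is nonempty.
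\end{example}

We write $\|X\|$ for $\neg\neg X$. In $\CL$ the words ``nonempty'', ``exists'', ``surjective'' and ``connected'' refer to this operation.

\begin{definition}\label{CL}
The theory $\CL$ is $\ML$ with the following axioms, at all levels.
\begin{description}
\item[(UA)] Function extensionality and univalence.
\item[(PO)] For $i\le j$, every span in $u_i$ has a cocone in $u_i$ with the universal property of a pushout for maps to types in $u_j$.
\item[(LEM)] For every proposition $P$ one has $P+\neg P$.
\item[(AC)] For a set $I$ and any family of types $X$ over it, $\prod_{k:I}\|X_k\|\to\|\prod_{k:I}X_k\|$.
\item[(SC)] For every type there exists a surjection onto it from a set of the same level.
\item[(WP)] A nonempty connected type all of whose iterated loop types are connected is contractible.
\end{description}
\end{definition}

By (LEM), $\|X\|$ is the propositional truncation. From (PO) one obtains suspensions, spheres, sequential colimits, truncations and small images \cite{Ri}. All the axioms are propositions. A statement that uses these constructions is regarded as a closed type of $\ML$ by taking the product over the finitely many axioms that it mentions.

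Dependent choice holds in $\CL$ for arbitrary types. To see this, cover the type by a set, use (AC) to choose a successor in this set for each of its elements, and iterate.

\begin{lemma}\label{sound}
If $\CL$ proves $\|A\|$, then $\ZFk$ proves $\sigma_A$.
\end{lemma}
\begin{proof}
We need to know that the axioms hold in every simplicial model. For (UA) this is \cite{KL}. The others are products of propositions. A Kan fibration with contractible fibres has a section, so, as in \cite{KL2}, it suffices to check them at the vertices of their contexts. There they reduce to the following facts. Homotopy pushouts of small Kan complexes can be chosen small. A complex is empty or has a vertex. The axiom of choice holds. The set of vertices maps onto the set of components. A nonempty Kan complex with trivial homotopy groups is contractible.
\end{proof}

We next recall the standard interpretation of set theory in $\CL$ (\cite{Mit,Os}, \cite[\S10.5]{UF}). Let $V_i$ be the type of sets in $u_i$ equipped with a well-founded extensional relation and a top element from which every element is reached by descending. By univalence $V_i$ is a set. With its membership relation it satisfies ZFC, including separation and replacement for all predicates and functions of the type theory. Its $\omega$ is $\nn$, and every set in $u_i$ is in bijection with the set of members of an element of $V_i$.

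Inside $V_m$, for $m>i$, the set $V_i$ is a Grothendieck universe, so it is $V_{\kappa_i}$ for a definable inaccessible $\kappa_i$. Thus a sentence $\sigma$ of $\ZFk$ that mentions only $\kappa_0,\dots,\kappa_{m-1}$ has a translation $\sigma^{(m)}$, the proposition that $\sigma$ holds in $V_m$. If $\ZFk$ proves $\sigma$, then $\CL$ proves $\sigma^{(m)}$ for all large $m$.

\begin{definition}
A \emph{term model} is the category of contexts of an extension of $\CL$ by countably many constants. It is a model, with $U_i$ the context $x:u_i$. It is \emph{well-pointed} if, for each of its closed types $X$, exactly one of $X$ and $\neg X$ has a closed term.
\end{definition}

\begin{lemma}\label{henkin}
A closed proposition that holds in every well-pointed term model is provable in $\CL$.
\end{lemma}
\begin{proof}
If $P$ is not provable then, by (LEM), it is consistent to add a constant of type $\neg P$. Run through all closed types $X$, including those that appear during the process. Add a constant of type $X$ whenever $\neg X$ has no closed term so far. Each step preserves consistency, and the union is well-pointed.
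\end{proof}

\begin{remark}\label{transfer}
In a well-pointed term model, $\|X\|$ has a closed term only if $X$ has one. Let $P$ be a family of propositions over $X$. Applying this to $\sum_x\neg P(x)$, we see that $\prod_xP(x)$ holds if and only if $P(a)$ holds for every closed term $a$.

We will often use the following consequence. To prove $P(n)$ for all closed $n:\nn$, which may be nonstandard, it suffices to prove $P(0)$ and to deduce $P(n+1)$ from $P(n)$ for closed $n$. The predicate $P$ must be expressed in type theory, but the deduction may be external.

Another consequence is that the closed terms of $V_i$, modulo identity, form a first-order structure $\VV_i$ which satisfies a formula exactly when its translation holds in the model. Each $\VV_i$ is a model of ZFC and a rank-initial segment of the next. We write $\VV$ for their union.
\end{remark}

\section{The $\infty$-category of closed types}

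Fix a term model $M$. Let $\cP$ be the $\infty$-topos of presheaves of spaces on the category $M$, and let $F:M\to\cP$ be the Yoneda embedding. In this section we reason in the internal type theory of $\cP$ \cite{Sh19}. We write $\cU$ for a large universe and $=$ for the identity types of $\cP$, keeping $\Id$ for those of $M$.

For $x:FU_i$ let $\tm(x)$ be the fibre of $F(p_i)$. The operations of $M$ act on these presheaves of sets \cite{Aw}. We have $\tm(u_i)\cong FU_i$, and for $y:\tm(x)\to FU_j$ we have
$$\tm(\Pi(x,y))\cong\prod_{a:\tm(x)}\tm(ya),\qquad \tm(\Sigma(x,y))\cong\sum_{a:\tm(x)}\tm(ya).$$

Let $\md$ be the nullification at the family of all $\tm(x)$, indexed by the $x$ of any level together with an element of $\tm(\mathrm{isContr}\,x)$. It is a modality \cite{RSS}. In particular, modal types are closed under sums, products and identity types, the units $\eta:X\to\md X$ are $\md$-connected, and every $\md$-connected map to a modal type is a unit. Put
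$$Yx=\md\,\tm(x),$$
and let $\UU_i\subset\cU$ be the image of $Y:FU_i\to\cU$.

For $a:\tm(x)$, the type $C_a=\sum_{a'}\tm(\Id(a,a'))$ is one of the nullified types. For modal $Z$, evaluation at $(a,\refl)$ is therefore an equivalence $(C_a\to Z)\to Z$. Applying this to homotopies between two maps $C_a\to Z$ gives the following principle.

\begin{quote}
$(*)$ For $Z$ modal and $h:\tm(x)\to Z$, there is a unique family of maps $\tm(\Id(a,a'))\to(ha=ha')$ that sends $\refl$ to $\refl$.
\end{quote}

Hence homotopic functions of $M$ induce homotopic maps on $Y$, and equivalences of $M$ induce equivalences.

\begin{lemma}\label{proj}
\begin{enumerate}
\item Products over $\tm(x)$ preserve surjections.
\item The units $\eta$ are surjective.
\item The types $\UU_i$ are modal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At a type $A$ over $\Gamma$, the product is computed by evaluation at $(\Gamma;A)$. Surjections of presheaves are objectwise surjections on components.

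(2) The nullified types have points, so every proposition is modal. Apply $\md$-induction to the proposition that an element lies in the image of $\eta$.

(3) Let $C=\tm(c)$ with $c$ contractible, with centre $a_0$. The identity types of $\UU_i$ are types of equivalences between modal types. They are modal, so $\UU_i\to(C\to\UU_i)$ is an embedding. By (1), every map $C\to\UU_i$ is merely of the form $Y\circ y$ with $y:C\to FU_i$. Transport in $M$ gives equivalences between $ya_0$ and $ya$, as a function of $a$. So $Y\circ y$ is constant, and the embedding is surjective.
\end{proof}

\begin{lemma}\label{Y}
Let $x:FU_i$ and $y:\tm(x)\to FU_j$.
\begin{enumerate}
\item The family $Y\circ y$ extends along $\eta$ to $\bar y:Yx\to\UU_j$, and $Y\Sigma(x,y)\simeq\sum_{z}\bar y(z)$.
\item There is an equivalence $Y\Id(a,a')\simeq(\eta a=\eta a')$ that sends $\eta(\refl)$ to $\refl$.
\item The map $\theta:Y\Pi(x,y)\to\prod_aY(ya)\simeq\prod_z\bar y(z)$ given by $\theta(\eta f)(a)=\eta(fa)$ is an equivalence.
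\item The map $Y:FU_i\to\UU_i$ induces an equivalence $Yu_i\simeq\UU_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The extension exists by Lemma \ref{proj}(3). Both maps in
$$\textstyle\sum_a\tm(ya)\to\sum_aY(ya)\to\sum_z\bar y(z)$$
are $\md$-connected, and the last type is modal.

(2) Take $ya'=\Id(a,a')$. By (1), the sum of $\bar y$ is $\md C_a$, which is contractible. Hence the point $\eta(\refl)$ of $\bar y(\eta a)$ identifies $\bar y(z)$ with $\eta a=z$.

(3) We show that $\theta$ is $n$-connected, for all $x$ and $y$, by induction on $n$. This suffices because $\cP$ is hypercomplete. The map is surjective by Lemma \ref{proj}(1),(2). For the step it is enough to consider its action on paths between points $\eta f$ and $\eta g$. By (2) and function extensionality in $M$ we have maps
$$(\eta f=\eta g)\simeq Y\Id(f,g)\simeq Y\Pi\bigl(x,\lambda a.\Id(fa,ga)\bigr)\xrightarrow{\ \theta\ }\prod_aY\Id(fa,ga)\simeq(\theta\eta f=\theta\eta g).$$
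The composite sends $\refl$ to $\refl$. By $(*)$ it agrees with the action of $\theta$ on the paths that come from $\tm(\Id(f,g))$. Its target is modal, so it agrees with that action on all paths. The action is thus $n$-connected by the inductive assumption, and $\theta$ is $(n+1)$-connected.

(4) The map exists by Lemma \ref{proj}(3) and is surjective by definition. Univalence in $M$, parts (1)--(3) and univalence in $\cP$ give
$$(\eta x=\eta x')\simeq Y\Id(x,x')\simeq Y(x\simeq x')\simeq(Yx\simeq Yx')\simeq(Yx=Yx').$$
This equivalence sends $\refl$ to $\refl$. As in (3), it is the action of our map on paths.
\end{proof}

By Lemma \ref{proj}(1), every family $Yx\to\UU_j$ is merely of the form $\bar y$. It follows that the $\UU_i$ are closed under sums, products and identity types. We also have $\UU_i\subset\UU_{i+1}$.

\begin{lemma}\label{nat}
Let $P:\tm(\nn)\to\UU_i$, $z:P(0)$ and $t:\prod_n(P(n)\to P(n+1))$. The type of sections $h$ of $P$ equipped with paths $h(0)=z$ and $h(n+1)=t_n(h(n))$ is contractible.
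\end{lemma}
\begin{proof}
The assertion is a proposition. By Lemmas \ref{proj} and \ref{Y}(3) we may assume that $P=Y\circ y$ and that $z$ and $t$ come from terms of $M$. By Lemma \ref{Y}, the type is then $Y$ of the corresponding type of $M$. That type is contractible, by induction in $M$.
\end{proof}

\begin{definition}
The \emph{$\infty$-category of closed types} is the full subcategory $\cM\subset\cP$ on the objects $Yx$, where $x$ is a closed type of $M$.
\end{definition}

The final object of $\cP$ is representable, so surjections in $\cP$ are surjective on global points. Hence the objects of $\cM$ are those classified by global points of the $\UU_i$, and every global point of $Yx$ comes from a closed term of $x$. By Lemma \ref{Y}, the maps and homotopies in $\cM$ come from closed functions and closed identifications. A function is an equivalence in $M$ if and only if it is one in $\cM$. We use this dictionary without further comment.

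\begin{lemma}\label{descent}
The subcategory $\cM$ is closed under finite limits and dependent products in $\cP$. It has an initial object and pushouts, given by those of $M$. If the top and bottom faces of a cube in $\cM$ are pushouts and the two back faces are pull-backs, then the two front faces are pull-backs.
\end{lemma}
\begin{proof}
The first assertion follows from the closure properties of the $\UU_i$. These also show that every map in $\cM$ is classified by a map to some $\UU_i$. The second assertion follows because $Y$ preserves function types and finite limits.

For the third, the three vertical maps over the span are classified by compatible maps to some $\UU_i$, which lies in $\cM$ by Lemma \ref{Y}(4). They define a family over the bottom pushout. Pushouts in $\cM$ are stable under pull-back, since $\cM$ has dependent products. So the total space of this family is the top pushout.
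\end{proof}

\section{Construction of the realization functor}

In this section we reason in $\CL$, at a fixed level $i$. Groupoids and simplicial sets are elements of $V_i$, so all of their classical theory is available. A map of $1$-types is \emph{faithful} if it is injective on each set of paths, that is, if it is $0$-truncated. We use two known results.

\begin{description}
\item[(W)] \cite{Wa} The pushout of two faithful maps of $1$-types is a $1$-type, and the two maps into it are faithful.
\item[(S)] \cite{SDR} Sequential colimits commute with sums and identity types, hence with fibres and homotopy groups. A sequential colimit of $1$-types is a $1$-type. If the transition maps are faithful, so are the maps into the colimit.
\end{description}

A type $A$ is \emph{acyclic} if its suspension $\Sigma A$ is contractible. In that case $Z\to Z^A$ is an embedding for every $Z$, since $Z\times_{Z^A}Z\simeq Z^{\Sigma A}\simeq Z$; see \cite{BJR}. The next proof adapts the mitotic groups of \cite{BDH}.

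\begin{lemma}\label{hull}
For every $1$-type $X$ there exists a faithful map from $X$ to an acyclic $1$-type.
\end{lemma}
\begin{proof}
Choose a section $\pi_0X\to X$ and form the pushout of $1\leftarrow\pi_0X\to X$. By (W), this reduces us to the case of a pointed connected $X$.

For such an $X$ let $mX$ be the coequalizer of the diagonal $\delta$ and the second inclusion $\iota_2:X\to X\times X$. It is the pushout of the faithful maps $X\leftarrow X+X\to X\times X$. By (W) it is a pointed connected $1$-type, and the first inclusion $\iota_1$ gives a faithful pointed map $X\to mX$.

We claim that, for every pointed $(n+1)$-type $Z$, every pointed map $m^nX\to\Omega Z$ is null on $X$. For $n=0$ this holds because $\Omega Z$ is a set. For the step put $X'=m^nX$, let $Z$ be an $(n+2)$-type, and let $\psi:X'\times X'\to\Omega Z$ be the restriction of a pointed map on $mX'$. The map
$$c(x,x')=\psi(x,x')\cdot\psi(*,x')^{-1}\cdot\psi(x,*)^{-1}$$
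is null on $X'\vee X'$, so it factors through $X'\wedge X'$. It thus gives a pointed map $X'\to\Omega\Map_*(X',Z)$. Since $X'$ is connected, $\Map_*(X',Z)$ is an $(n+1)$-type. By the inductive assumption $c$ is null on $X\times X'$, and so $c\delta$ is null on $X$.

In the group $[X,\Omega Z]_*$ we therefore have $[\psi\delta]=[\psi\iota_1][\psi\iota_2]$. The maps $\psi\delta$ and $\psi\iota_2$ are freely homotopic by the definition of $mX'$. Their target is a loop type, so $[\psi\delta]=[\psi\iota_2]$. Hence $[\psi\iota_1]=1$, which proves the claim.

Let $A$ be the colimit of the $m^kX$. By (S) it is a $1$-type and $X\to A$ is faithful. By the claim and adjunction, the map from $\Sigma m^kX$ to the $(n+1)$-truncation of $\Sigma m^{k+n}X$ is null. So $\Sigma A$, which is the colimit of the $\Sigma m^kX$, has trivial homotopy groups. It is contractible by (WP).
\end{proof}

For a groupoid $H$ let $BH$ be its classifying $1$-type. A $1$-type with a surjection from a set $S$ is $BH$ for the groupoid $H$ with objects $S$ and the paths as morphisms. By (SC) every $1$-type is of this form, and by (AC) we have $(BH\to BH')\simeq B\,\mathrm{Fun}(H,H')$.

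The functor $\mathrm{Fun}(-,H')$ turns functors that are injective on objects into isofibrations. Consequently $B$ takes coproducts, pushouts along such functors and countable composites of such functors to colimits \emph{among $1$-types}.

Write $\Delta[n]$ and $\partial[n]$ for the semisimplicial $n$-simplex and its boundary.

\begin{lemma}\label{T}
There exists a colimit-preserving functor $T$ from semisimplicial sets to groupoids such that each $BT\Delta[n]$ is acyclic and each $T\partial[n]\to T\Delta[n]$ is faithful and injective on objects.
\end{lemma}
\begin{proof}
Such a functor is the left Kan extension of its values on simplices. The values in dimensions below $n$ determine $T\partial[n]$, and extending them to dimension $n$ means giving a functor out of $T\partial[n]$. Take a faithful map $BT\partial[n]\to A$ as in Lemma \ref{hull}. Present $A$ by the groupoid whose objects are those of $T\partial[n]$ together with a set covering $A$. Now use dependent choice.
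\end{proof}

We fix $T$, with all the $T\Delta[n]$ in $V_0$. Call a semisimplicial set \emph{plain} if each of its simplices has distinct vertices. All maps from $\Delta[n]$ to it are then injective.

\begin{lemma}\label{BT}
The functor $BT$ takes coproducts, unions of increasing sequences and pushouts along inclusions to colimits of types, provided that all the semisimplicial sets involved are plain.
\end{lemma}
\begin{proof}
An inclusion is obtained by attaching simplices, so $T$ takes it to a functor that is injective on objects. Thus we obtain colimits among $1$-types, and these are colimits of types whenever the latter are $1$-types. This settles coproducts and sequences. By (W) it also settles a pushout whose two legs are faithful after applying $T$, and then the other two maps are faithful too.

We show that every inclusion $L\subset L'$ of plain semisimplicial sets becomes faithful. Suppose first that $\dim L'\le d$, and use induction on $d$. The map $\sk_{d-1}L\to L$ attaches $d$-simplices along inclusions $\partial[d]\subset\sk_{d-1}L$, so it is faithful. The union $L''=L\cup\sk_{d-1}L'$ is the pushout of $L\leftarrow\sk_{d-1}L\to\sk_{d-1}L'$. So both $L\to L''$ and $\sk_{d-1}L'\to L''$ are faithful. Finally $L''\to L'$ attaches $d$-simplices along inclusions that factor through $\sk_{d-1}L'$, so it is faithful. For general $L'$, pass to the union of the skeleta.

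It follows that $BT$ preserves every attachment of a family of simplices with plain result. An inclusion is a countable composite of such attachments, and its pushout attaches the same simplices. Pasting these squares and passing to the colimit completes the proof.
\end{proof}

\begin{problem}\label{Rprob}
To assign a type $RK$ in $u_i$ to each simplicial set $K$ in $V_i$, together with an action on maps and on commutative triangles, so that each $R\Delta^n$ is contractible and $R$ preserves coproducts, unions of increasing sequences and pushouts along monomorphisms.
\end{problem}

\begin{construction}\label{R}
For a plain $L$, let $R_0L$ be obtained from $BTL$ by attaching a cone on $BT\Delta[n]\to BTL$ for every simplex of $L$. By acyclicity, restriction along $\varepsilon:BTL\to R_0L$ embeds $R_0L\to Z$ into $BTL\to Z$. The image consists of the maps that are constant on every simplex. In particular $\varepsilon$ is an epimorphism, and the action of $BT$ on maps and triangles descends uniquely to $R_0$.

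This description shows that $R_0\Delta[n]$ is contractible. It also shows that $R_0$ preserves the colimits of Lemma \ref{BT}, because every simplex of such a colimit comes from one of the pieces.

For a simplicial set $K$, let $K^u$ be the semisimplicial set whose $n$-simplices are the pairs of an element of $K_n$ and a sequence $k_0<\dots<k_n$ of natural numbers. This is Segal's unravelling \cite{Seg}. The result is plain, and $K\mapsto K^u$ preserves colimits and monomorphisms. Put $RK=R_0K^u$.

It remains to treat $R\Delta^n$. A simplex of $(\Delta^n)^u$ is a sequence of vertices $(v,k)$ in which $v$ increases weakly and $k$ strictly. Let $L_j$ be the finite subcomplex on which $k<j$. Every subcomplex $L\subset L_j$ has a cone $c_jL\subset L_{j+1}$ with apex $(n,j)$.

The type $R_0c_jL$ is contractible, by induction on the number of simplices of $L$. Indeed, $c_j\emptyset$ is a vertex. If $\tau$ is a maximal simplex of $L$, then $c_jL$ is the union of $c_j(L\setminus\{\tau\})$ and a simplex along $c_j\partial\tau$. Finally $(\Delta^n)^u$ is the union of the increasing sequence $c_jL_j$, so $R\Delta^n$ is contractible.
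\end{construction}

\begin{lemma}\label{we}
The construction $R$ takes weak equivalences to equivalences. The type $R\partial\Delta^n$ is the $(n-1)$-sphere, and $\pi_0RK=\pi_0K$.
\end{lemma}
\begin{proof}
A nonempty union of faces of $\Delta^n$ with a common vertex has contractible realization. This follows by induction on the number of faces, since the last face meets the union of the others in a union of fewer faces with the same common vertex. In particular $R$ inverts horn inclusions.

An anodyne map is a retract of a countable composite of pushouts of coproducts of horn inclusions, so $R$ inverts it. Ken Brown's lemma gives the first assertion.

The second follows from $\partial\Delta^{n+1}=\Lambda^{n+1}_0\cup_{\partial\Delta^n}\Delta^n$. The skeletal filtration now builds $RK$ with one cell for each nondegenerate simplex, which gives the third.
\end{proof}

\section{Every closed type is the realization of a Kan complex}

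From now on $M$ is a well-pointed term model. By Remark \ref{transfer} we may fix a closed $T$ as in Lemma \ref{T}.

The simplicial sets of $\VV$ form a simplicial model category with finite limits and colimits. Fibrations and weak equivalences are understood in the sense of $\VV$, and the $n$-simplices of $\Map(K,L)$ are the maps $K\times\Delta^n\to L$ in $\VV$, for standard $n$. Let $\cN$ be the localization of this category at the weak equivalences. By \cite{DK} it is the $\infty$-category associated with the simplicial category of Kan complexes of $\VV$.

\begin{problem}
To extend Construction \ref{R} to a functor of $\infty$-categories $R:\cN\to\cM$.
\end{problem}

\begin{construction}
The assignment $K\mapsto BTK^u$ acts on maps and on commutative triangles, and the associativity and unit equations for this action are provable. So it is a pseudofunctor from the simplicial sets of $\VV$ to the $1$-truncated objects of $\cM$. These form a $(2,1)$-category, and we obtain a functor to $\cM$.

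Consider the full subcategory of the arrow category of $\cM$ on the epimorphisms. Its domain functor is an inclusion of components on each mapping space. The map $BTK^u\to BTL^u$ induced by a simplicial map descends along the epimorphisms $\varepsilon$, so it lies in these components. Our functor therefore lifts uniquely to this subcategory, with the values $\varepsilon$ on objects. Take the codomain of the lift. It inverts weak equivalences by Lemma \ref{we}, and so factors through $\cN$.
\end{construction}

Every pushout in $\cN$ is represented by a pushout along a monomorphism. Hence $R$ preserves finite colimits. It also preserves the final object.

\begin{lemma}\label{pb}
The functor $R$ preserves pull-backs.
\end{lemma}
\begin{proof}
Fix $i$. Call a simplicial set $K$ in $V_i$ \emph{good} if, for every Kan fibration $E\to K$ in $V_i$ and every vertex $k$, the canonical map from $RE_k$ to the fibre of $RE\to RK$ is an equivalence. This is a predicate of the type theory.

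Let $K'\to K$ be a map between good simplicial sets. Then $R$ preserves the pull-back along it of any fibration. Indeed, by Remark \ref{transfer} this can be checked on the fibres over the closed points of $RK'$, and these points come from vertices by Lemma \ref{we}. So it suffices to show that every $K$ is good. We use three closure properties.

(a) A coproduct of good simplicial sets is good, since $R$ preserves coproducts.

(b) If $K'\to K$ is a weak equivalence and $K'$ is good, then $K$ is good. For vertices in the image, this follows from right properness and Lemma \ref{we}. Any other vertex is joined to one of these by a map $I\to K$ from a zigzag of edges. The inclusions of the ends of $I$, and of the fibres over them into $E\times_KI$, are weak equivalences. So the conditions at the two ends are equivalent. In particular every $\Delta^n$ is good.

(c) A pushout $K=K_1\cup_{K_0}K_2$ of good simplicial sets along a monomorphism is good. Pull a fibration over $K$ back to the three pieces and apply $R$. We get a cube whose top and bottom are pushouts and whose back faces are pull-backs. By Lemma \ref{descent} the front faces are pull-backs. Every vertex of $K$ comes from $K_1$ or $K_2$, so $K$ is good.

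By induction on $n$, in the sense of Remark \ref{transfer}, all simplicial sets of dimension less than $n$ are good. For arbitrary $K$, the mapping telescope of the skeleta is the pushout of
$$\textstyle\coprod_n\sk_nK\times\Delta^1\longleftarrow\coprod_n\sk_nK\times\partial\Delta^1\longrightarrow\coprod_n\sk_nK.$$
It is good by (a) and (c), and it maps to $K$ by a weak equivalence. Now apply (b).
\end{proof}

\begin{lemma}\label{pi}
For every pointed Kan complex $K$ of $\VV$ and every closed $n:\nn$, the map
$$[\partial\Delta^{n+1},K]_*\to[R\partial\Delta^{n+1},RK]_*$$
is bijective. In particular $R$ is conservative.
\end{lemma}
\begin{proof}
The assertion for all $K$ in $V_i$ is a predicate of $n$ in the type theory, so we may use Remark \ref{transfer}. The case $n=0$ is in Lemma \ref{we}. The functor $R$ preserves the final object, pushouts and pull-backs. It therefore commutes with suspension, loops and the adjunction between them. This identifies the map for $(n+1,K)$ with the map for $(n,\Omega K)$.

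If $Rv$ is an equivalence, then $v$ is bijective on components and on all homotopy groups in the sense of $\VV$. So it is a weak equivalence.
\end{proof}

\begin{lemma}\label{approx}
Let $K$ be a simplicial set in $\VV_i$, let $X$ be a closed type of level $i$, and let $f:RK\to X$. There are an inclusion $K\subset K'$ in $\VV_i$ and an equivalence $RK'\to X$ extending $f$.
\end{lemma}
\begin{proof}
We reason inside $M$, where Lemma \ref{pi} holds as a quantified statement by Remark \ref{transfer}. One step of the construction is as follows. By an anodyne extension make $K$ a Kan complex. Choose a set covering the type of triples
$$(n:\nn,\quad x:X,\quad w:R\partial\Delta^n\to\mathrm{fib}_f(x)).$$
By Lemma \ref{pi} and (AC), choose for each element of this set a map $v:\partial\Delta^n\to K$ and a homotopy from $Rv$ to the projection of $w$ to $RK$. Let $K^+$ be obtained by attaching simplices along all the $v$. Then $RK^+$ is obtained by attaching cones along the projections of the $w$. The second components of the $w$ extend $f$ to $f^+:RK^+\to X$, and each $w$ becomes constant in $\mathrm{fib}_{f^+}(x)$.

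Iterate this step by dependent choice and let $K'$ be the union. By (S), each fibre of $RK'\to X$ is the colimit of a sequence in which every map from a sphere, including the empty sphere, becomes constant at the next stage. By (S) and (WP) it is contractible.
\end{proof}

The following argument is a form of Waldhausen's approximation theorem; compare \cite[\S7.6]{Ci}.

\begin{proposition}\label{equiv}
The functor $R:\cN\to\cM$ is an equivalence. Up to equivalence, it matches the Kan complexes of $\VV_i$ with the closed types of level $i$.
\end{proposition}
\begin{proof}
Lemma \ref{approx} with $K=\emptyset$ gives essential surjectivity at each level. We prove full faithfulness.

Given $K\leftarrow K_0\to L$ in $\cN$, we claim that every map $f:RK\to RL$ under $RK_0$ comes from a map under $K_0$. Apply Lemma \ref{approx} to $(f,\mathrm{id}):R(K\amalg_{K_0}L)\to RL$. The resulting map $L\to K'$ becomes an equivalence under $R$, so it is an equivalence by Lemma \ref{pi}. The composite $K\to K'\simeq L$ is the required map.

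Take $K_0=S^{m-1}\otimes K$ for a standard $m\ge0$. This is a finite colimit, so $R$ preserves it. The claim now says that, for every map $S^{m-1}\to\Map(K,L)$, every null-homotopy of its image in $\Map(RK,RL)$ lifts up to homotopy. Hence this map of mapping spaces is an equivalence.
\end{proof}

\section{A universe category of correspondences}

Make the choices of Example \ref{simp} in $\VV$, in any way. This makes the category $N$ of Kan complexes of $\VV$ into a model. We now compare $A^N$ with $A^M$.

Let $\cE$ be the category of simplicial presheaves on $M$, with the injective model structure. It presents $\cP$, and its cofibrations are the monomorphisms. Dependent products of fibrations along fibrations are fibrations and compute the dependent products of $\cP$. By \cite{Sh19}, for every sufficiently large inaccessible $\lambda$ there is a univalent fibration with fibrant base whose strict pull-backs are exactly the fibrations with $\lambda$-small fibres. Choose such universes $\cU_0,\cU_1,\dots$, each small for the next. We take $\cU_0$ large enough for the objects below that do not depend on these universes.

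We use two elementary facts about $\cE$. First, every map of presheaves of sets is a fibration. Hence so are $F(p_i)$ and every inclusion of a union of components. Second, a section in $\cP$ of a fibration is represented by a strict section. If it agrees up to homotopy with a given strict section over a subobject, then the representative can be chosen to extend that section. This is the homotopy extension property.

\begin{problem}
To construct a functor $G:N\to\cE$ that presents $N\to\cN\xrightarrow{R}\cM\subset\cP$, takes Kan fibrations to fibrations, and preserves the final object and pull-backs of Kan fibrations.
\end{problem}

\begin{construction}
A nonempty context of $M$ is isomorphic to an iterated $\Sigma$-type, so $\md F\Gamma$ lies in $\cM$ for every $\Gamma$. Compose $\md F:M\to\cM$ with $R^{-1}$ and the Yoneda embedding of $\cN$. By \cite[Proposition 4.2.4.4]{HTT}, the composite is presented by an ordinary functor $Q$ from $M$ to projectively cofibrant and fibrant simplicial presheaves on the simplicial category $N$. Put
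$$H(K)(\Gamma)=\Map\bigl(Q(\Gamma),\Map(-,K)\bigr).$$
The functor $H$ preserves the required limits and takes Kan fibrations to objectwise Kan fibrations. It presents $R$, because
$$H(K)(\Gamma)\simeq\Map_{\cP}(\md F\Gamma,RK)\simeq(RK)(\Gamma)$$
naturally in $K$ and $\Gamma$.

The bar resolution of a simplicial presheaf on $M$ preserves colimits, takes monomorphisms to projective cofibrations, and is naturally weakly equivalent to the identity. Its right adjoint, the cobar construction, is therefore a right Quillen functor from the projective to the injective model structure, and it presents the identity of $\cP$. Let $G$ be $H$ followed by the cobar construction.
\end{construction}

For $y:GU_i$ let $\el(y)$ be the fibre of $G(p_i)$. It is modal, being a fibre of a map between modal objects.

\begin{lemma}\label{G}
\begin{enumerate}
\item The family $\el$ takes the $\Sigma$-, $\Pi$- and identity types of $N$ to those of $\cP$, through pairing, evaluation and reflexivity.
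\item The map $\el:GU_i\to\cU$ is an embedding with image $\UU_i$.
\item There is an equivalence $Y\nn\simeq G\nn$ compatible with zero and successor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\Sigma$ this follows from preservation of pull-backs. For identity types it follows because reflexivity is a weak equivalence onto the fibred path space. The adjunction defining a dependent product of Kan fibrations is simplicially enriched, so it defines a dependent product in $\cN$. This is preserved by the equivalence $R$ and, by Lemma \ref{descent}, by the inclusion $\cM\subset\cP$.

(2) By univalence in $N$, the map from $U_i$ to the object of equivalences between two of its elements is a weak equivalence. By (1), the same holds for $G(p_i)$. Thus $\el$ is an embedding. It remains to show that $R(p_i)$ and the tautological family over $\UU_i$ are pull-backs of one another.

The map $R(p_i)$ is given by a function of $M$. Its fibres over closed points are realizations of Kan complexes of $\VV_i$, so they are equivalent to types of level $i$. Being equivalent to such a type is a proposition, by univalence. By Remark \ref{transfer} it holds for all fibres inside $M$. This gives a classifying map to $Yu_i\simeq\UU_i$.

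Conversely, by Proposition \ref{equiv} the tautological family is the realization of a Kan fibration of $\VV$ whose fibres are equivalent to complexes of $\VV_i$. In $\VV$, an equivalent minimal fibration has fibres of size less than $\kappa_i$. So it is a pull-back of $p_i$.

(3) Since $R$ preserves coproducts and $R\Delta^0$ is contractible, the realization of a discrete simplicial set is naturally its set of vertices.
\end{proof}

\begin{definition}
For $x:FU_i$ and $y:GU_i$, a \emph{correspondence} is a family $r:\tm(x)\times\el(y)\to\cU_i$ such that $\sum_br(a,b)$ is contractible for every $a$ and the resulting function $\tm(x)\to\el(y)$ is $\md$-connected.
\end{definition}

Being a correspondence is a proposition in $\cP$. So the correspondences form a union of components of the strict object of all such families, and we obtain a fibration $\Corr_i\to FU_i\times GU_i$ in $\cE$. By univalence of $\cU_i$, and since $\el(y)$ is modal,
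\begin{equation}\label{corr}
\Corr_i(x,y)\simeq\bigl(Yx\simeq\el(y)\bigr).
\end{equation}
Here an equivalence $e$ corresponds to the family $r(a,b)=(e\eta a=b)$.

\begin{problem}
To construct a model $\cG$, with functors to $M$ and $N$ that preserve all structure strictly, in which a closed type consists of a closed type of $M$, a closed type of $N$ and a correspondence between them.
\end{problem}

\begin{construction}\label{glue}
An object of $\cG$ is a triple $(\Gamma,K,S)$ with $\Gamma\in M$, $K\in N$ and a morphism $S\to F\Gamma\times GK$ in $\cE$. Morphisms are triples of morphisms that make the evident square commute. The final object is $(pt,pt,1)$.

The $i$-th universe has base $(U_i,U_i,\Corr_i)$. Its total object is $(\wt U_i,\wt U_i,\wt{\Corr}_i)$, where the fibre of $\wt{\Corr}_i$ over $(x,y,r)$ consists of the triples
$$a:\tm(x),\qquad b:\el(y),\qquad\rho:r(a,b).$$
Both $F$ and $G$ preserve the chosen pull-backs of $p_i$. So we may choose pull-backs in $\cG$ componentwise, using those of $M$ and $N$ in the first two components. A term of a type $(A,B,r)$ over $(\Gamma,K,S)$ is then a term $a$ of $A$, a term $b$ of $B$ and a strict section of $r(Fa,Gb)$ over $S$.

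We define each operation to be that of $M$ and $N$ in the first two components, so that the two projections are strict. It remains to give the third components.

\emph{Universes.} The fibration $\Corr_i\to FU_i\times GU_i$ is a strict pull-back of the universal fibration over $\cU_{i+1}$. Choose a classifying map as the third component of $u_i$. Lemmas \ref{Y}(4) and \ref{G}(2) give an equivalence $e:Yu_i\simeq\UU_i\simeq GU_i$, and (\ref{corr}) gives $\Corr_i(x,y)\simeq(e\eta x=y)$. So this family is a correspondence. By construction, the terms of $u_i$ are in natural bijection with the types of level $i$.

\emph{Sums and products.} The premises are representable. The first two components of the representing object are the generic contexts of $M$ and $N$. The third is the object of tuples $(x,x',y,y',r,r')$. Here $(x,x')$ and $(y,y')$ lie in $F$ and $G$ of these contexts, and
$$r:\Corr_i(x,y),\qquad r':\prod_{a,b,\rho}\Corr_j(x'a,y'b).$$
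Over this object form the strict fibrations
\begin{align*}
r_\Sigma\bigl((a,a'),(b,b')\bigr)&=\textstyle\sum_{\rho:r(a,b)}r'_{a,b,\rho}(a',b'),\\
r_\Pi(g,h)&=\textstyle\prod_{a,b,\rho}r'_{a,b,\rho}(ga,hb),
\end{align*}
and choose classifying maps for them. The universal properties of sums and products in $\cE$ give the natural bijections on terms that express the introduction, elimination, $\beta$- and $\eta$-rules.

We check that these families are correspondences. Let $f:\tm(x)\to\el(y)$ and $f'_a:\tm(x'a)\to\el(y'(fa))$ be the $\md$-connected maps determined by $r$ and $r'$. Then $r_\Sigma$ is the graph of $(a,a')\mapsto(fa,f'_aa')$, which is $\md$-connected. Contracting the pair $(b,\rho)$ gives
$$r_\Pi(g,h)\simeq\prod_a\bigl(f'_a(ga)=h(fa)\bigr).$$
This is the type of paths between the images of $g$ and $h$ under the maps
$$\tm(\Pi(x,x'))\longrightarrow\prod_a\el(y'(fa))\longleftarrow\el(\Pi(y,y')).$$
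The left map is a unit by Lemma \ref{Y}(3). The right map is an equivalence by Lemma \ref{G}(1), since $f$ is $\md$-connected and $\el$ is modal. Hence $r_\Pi$ is a correspondence.

Now that $\cG$ has universes and products, the premises of each remaining rule are represented by a context. We work with the generic premises and write $S$ for the third component of that context.

\emph{Identity types.} The premises give $r$, with associated equivalence $e$, and two triples $(a,b,\rho)$ and $(a',b',\rho')$. Lemmas \ref{Y}(2) and \ref{G}(1) give
$$Y\Id(a,a')\simeq(\eta a=\eta a')\simeq(b=b')\simeq\el(\Id(b,b')),$$
where the middle map is $\gamma\mapsto\rho^{-1}\cdot e(\gamma)\cdot\rho'$. By (\ref{corr}) this is a section of $\Corr_i$ over $S$ in $\cP$. Let $r_{\Id}$ be a strict section representing it. When the two triples coincide, the equivalence sends $\eta(\refl)$ to $\refl$. This gives a section of $r_{\Id}(\refl,\refl)$, and a strict representative is the third component of reflexivity.

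For path induction the premises give a triple $(a,b,\rho)$, a family $(C,D,r'')$, and a term $d$ of this family at reflexivity. The family is defined over the fibration $S'\to S$ whose fibre consists of the tuples
$$w=(a',b',\rho',p,q,\pi),\qquad\pi:r_{\Id}(p,q).$$
Reflexivity gives a section $w_0:S\to S'$. Let $J^M$ and $J^N$ be the images under $F$ and $G$ of the eliminators of $M$ and $N$. We need a section over $S'$ of
$$r''_w(J^Mw,J^Nw)\simeq\bigl(e_w\eta J^Mw=J^Nw\bigr).$$
By the computation rules of $M$ and $N$, the third component of $d$ is a section over $w_0$. Our section must extend it strictly.

Argue fibrewise over $S$. Since $r$ and $r_{\Id}$ are correspondences, we may contract $(q,\pi)$ and $(b',\rho')$. So the fibre of $S'$ is equivalent to $C_a$. The two sides of the required equation lie in the modal type $\el(D(b',q))$. The pairs $(b',q)$ form a contractible type by Lemma \ref{G}(1), so this family is constant. We are therefore comparing two maps from $C_a$ to one modal type, and a path between their values at $w_0$ extends to a homotopy. This gives the section in $\cP$. Since $w_0$ is a monomorphism, homotopy extension makes it a strict extension.

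\emph{Natural numbers.} Call an object with a point and an endomorphism an \emph{algebra}. The algebras in $\cE/S$ form a model category with the underlying fibrations and weak equivalences. It is the projective model category of objects with an endomorphism, taken under the free such object on a point. By \cite[Proposition 4.2.4.4]{HTT} it presents the $\infty$-category of algebras in $\cP/S$. The monoid involved is free on one generator. So a morphism in this $\infty$-category is a map together with one homotopy for the point and one for the endomorphism.

Zero and successor make $F\nn\times G\nn$ an algebra in $\cE$. Let $e$ be the equivalence of Lemma \ref{G}(3). Since $G\nn$ is $0$-truncated, the condition $e\eta n=m$ defines a union of components $W_0$, and this is a subalgebra. Choose a trivial fibration of algebras $W\to W_0$ with $W$ cofibrant. Let $r_{\nn}$ classify the fibration $W\to F\nn\times G\nn$. It is a correspondence, and the algebra structure of $W$ gives the third components of zero and successor.

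For induction the premises give a family $(C,D,r'')$, an initial term and a step. Let $I^M$ and $I^N$ be the images under $F$ and $G$ of the terms defined by induction in $M$ and $N$. Let $P\to S\times W$ be the fibration with fibres $r''_w(I^Mw,I^Nw)$. By the computation rules of $M$ and $N$, the third components of the initial term and the step make it a morphism of algebras in $\cE/S$. An eliminator with the judgmental computation rules is exactly a strict section of this morphism of algebras.

The projection $W\to F\nn$ is a weak equivalence of algebras. The fibres of $P$ lie in some $\UU_j$, by (\ref{corr}). So Lemma \ref{nat} gives a section in the $\infty$-category of algebras. The functor $S\times-:\cE\to\cE/S$ is left Quillen, so the algebra $S\times W$ is cofibrant. It is also fibrant. A fibration onto a cofibrant and fibrant object has a strict section whenever it has one up to homotopy. This completes Construction \ref{glue}.
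\end{construction}

\section{Completeness of $\CL$ for the simplicial model}

\begin{theorem}\label{compare}
Let $M$ be a well-pointed term model and let $N$ be any simplicial model in its universe of sets $\VV$. For every closed type $A$ of $\ML$ there is an equivalence $R(A^N)\simeq Y(A^M)$. In particular, $A$ has a closed term in $M$ if and only if $A^N$ is nonempty in $\VV$.
\end{theorem}
\begin{proof}
The two projections of Construction \ref{glue} are strict. By initiality, $A^{\cG}=(A^M,A^N,r)$ for some correspondence $r$. By (\ref{corr}) it gives $Y(A^M)\simeq G(A^N)\simeq R(A^N)$.

The left side has a global point exactly when $A$ has a closed term in $M$. By Proposition \ref{equiv}, the right side has one exactly when $A^N$ has a vertex.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a closed type of $\ML$.
\begin{enumerate}
\item For all sufficiently large $m$, the theory $\CL$ proves $\|A\|\leftrightarrow\sigma_A^{(m)}$.
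\item The theory $\CL$ proves $\|A\|$ if and only if $\ZFk$ proves $\sigma_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $m$ exceed all the levels in the derivation of $A$. By Lemma \ref{henkin} it suffices to prove the equivalence in each well-pointed term model $M$. There $\sigma_A^{(m)}$ says that the interpretation of $A$ is nonempty for all of the finitely many relevant choices, made in $\VV_m$. Such choices exist, and each system of them extends to a simplicial model $N$ in $\VV$. By Theorem \ref{compare}, for every such $N$ the complex $A^N$ is nonempty exactly when $\|A\|$ holds in $M$.

(2) One direction is Lemma \ref{sound}. If $\ZFk$ proves $\sigma_A$, then $\CL$ proves $\sigma_A^{(m)}$ for all large $m$. By (1) it proves $\|A\|$.
\end{proof}

When $A$ is a proposition, a proof of $\|A\|$ gives a closed term of $A$ itself.

\begin{example}
Pushouts are interpreted by homotopy pushouts, so spheres and classifying types of groups have their usual meaning in the simplicial model. By Miller's theorem \cite{Mil} and Theorem \ref{main}, the theory $\CL$ proves that the type of pointed maps $BH\to S^n$ is contractible for every finite group $H$ and every $n$. By Adams' theorem \cite{Ad}, it proves that $S^n$ admits an H-space structure only for $n=0,1,3,7$. In both cases the quantifiers are inside the type theory, and no part of the original proof has to be reformulated.
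\end{example}

\begin{remark}
By Theorem \ref{main}(1), extending $\CL$ by any closed proposition is the same as extending it by a first-order axiom about some $V_m$. In particular, two well-pointed term models satisfy the same sentences of type theory as soon as their structures $(\VV_m,\in,\kappa_0,\dots,\kappa_{m-1})$ are elementarily equivalent for all $m$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Ad} J. F. Adams. On the non-existence of elements of Hopf invariant one. \emph{Ann. of Math.} 72, 1960.

\bibitem{AP} D. Apol and M. Petrowitsch. Elementary $\infty$-toposes from type theory. arXiv:2512.18891, 2025.

\bibitem{Aw} S. Awodey. Natural models of homotopy type theory. \emph{Math. Structures Comput. Sci.} 28, 2018.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16, 1980.

\bibitem{Bo} R. Bocquet. Strict Rezk completions of models of HoTT and homotopy canonicity. arXiv:2311.05849, 2023.

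\bibitem{BJR} U. Buchholtz, T. de Jong and E. Rijke. Epimorphisms and acyclic types in univalent foundations. arXiv:2401.14106, 2024.

\bibitem{Ci} D.-C. Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem{DK} W. G. Dwyer and D. M. Kan. Function complexes in homotopical algebra. \emph{Topology} 19, 1980.

\bibitem{KT} D. M. Kan and W. P. Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.

\bibitem{KHS} A. Kaposi, S. Huber and C. Sattler. Gluing for type theory. In \emph{FSCD 2019}.

\bibitem{Ka} K. Kapulkin. Locally cartesian closed quasi-categories from type theory. \emph{J. Topol.} 10, 2017.

\bibitem{KL} K. Kapulkin and P. L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem{KL2} K. Kapulkin and P. L. Lumsdaine. The law of excluded middle in the simplicial model of type theory. \emph{Theory Appl. Categ.} 35, 2020.

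\bibitem{Law} F. W. Lawvere. An elementary theory of the category of sets. \emph{Proc. Nat. Acad. Sci. U.S.A.} 52, 1964.

\bibitem{HTT} J. Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{Ma} Y. Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624, 2026.

\bibitem{Mil} H. Miller. The Sullivan conjecture on maps from classifying spaces. \emph{Ann. of Math.} 120, 1984.

\bibitem{Mit} W. Mitchell. Boolean topoi and the theory of sets. \emph{J. Pure Appl. Algebra} 2, 1972.

\bibitem{Os} G. Osius. Categorical set theory: a characterization of the category of sets. \emph{J. Pure Appl. Algebra} 4, 1974.

\bibitem{Pe} M. Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708, 2026.

\bibitem{Ri} E. Rijke. The join construction. arXiv:1701.07538, 2017.

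\bibitem{RSS} E. Rijke, M. Shulman and B. Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16, 2020.

\bibitem{Seg} G. Segal. Classifying spaces and spectral sequences. \emph{Publ. Math. IH\'ES} 34, 1968.

\bibitem{Sh15} M. Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Math. Structures Comput. Sci.} 25, 2015.

\bibitem{Sh19} M. Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem{SDR} K. Sojakova, F. van Doorn and E. Rijke. Sequential colimits in homotopy type theory. In \emph{LICS 2020}.

\bibitem{TTS} N. Tabareau, \'E. Tanter and M. Sozeau. The marriage of univalence and parametricity. \emph{J. ACM} 68, 2021.

\bibitem{UF} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{V} V. Voevodsky. A C-system defined by a universe category. \emph{Theory Appl. Categ.} 30, 2015.

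\bibitem{Wa} D. W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.

\end{thebibliography}
\end{document}
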